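\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\title[K-polystability of log del Pezzo pairs]{On K-polystability for log del Pezzo pairs with smooth irreducible boundary}
\author{Claude}
\date{Autonomous unpublished manuscript}

\newcommand{\pr}{\mathbb{P}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\Supp}{\operatorname{Supp}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\coeff}{\operatorname{coeff}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{corollary}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{example}[thm]{Example}
\numberwithin{equation}{section}

\begin{document}

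\begin{abstract}
We determine which log del Pezzo pairs $(X,cC)$, with $X$ a smooth surface and $C$ a smooth irreducible curve, are K-polystable. No positivity of $-(K_X+C)$ is assumed, and the rational number $c\in(0,1)$ is arbitrary. This answers the question of Cheltsov and Rubinstein for surfaces with irreducible boundary in the whole range of coefficients.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

The ground field is algebraically closed and of characteristic zero. Throughout the article, $X$ is a smooth projective surface, $C\subset X$ is a smooth irreducible curve, and $c\in(0,1)\cap\Q$ is such that
\[
L:=-(K_X+cC)
\]
is ample. We put $\gamma:=1-c$. Over the complex numbers, the log del Pezzo pair $(X,cC)$ is K-polystable exactly when $X$ carries a K\"ahler--Einstein metric with cone angle $2\pi\gamma$ along $C$ (see \cite[Theorem 1.6]{LXZ}). Without a boundary, the existence problem was solved by Tian \cite{Tia}. With a boundary, there are infinitely many deformation families, and $X$ need not be a del Pezzo surface.

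Fujita \cite{Fuj} settled the case in which $-(K_X+C)$ is ample. There the K-polystable pairs are $(\pr^2,cC)$ with $C$ a conic and $c<3/4$, and $(\pr^1\times\pr^1,cC)$ with $C$ the diagonal and $c<1/2$. These two ranges go back to Li and Sun \cite{LS}. Our aim is to remove the hypothesis on $-(K_X+C)$ altogether.

An \emph{$n$-curve} is a smooth rational curve of self-intersection number $n$. We call a curve $B\neq C$ \emph{basic} if it is a $(-1)$-curve or a $0$-curve, or if $X=\pr^2$ and $B$ is a line. For a curve $B\subset X$ we put
\[
S(B):=\frac{1}{L^2}\int_0^\infty\vol(L-uB)\,du.
\]
An \emph{$m$-point blowup} of a pair $(X',C')$ is the blowup of $X'$ at $m\geq0$ distinct points of $C'$, together with the strict transform of $C'$.

\begin{thm}\label{mainthm}
\begin{enumerate}
\item Assume that $X$ is not a del Pezzo surface of degree at least $6$. Then K-semistability, K-polystability and K-stability of $(X,cC)$ are equivalent, and they hold exactly in the following cases:
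\begin{itemize}
\item $-(K_X+C)$ is not big;
\item $(X,C)$ is an $m$-point blowup of $(\pr^2,\text{conic})$ with $4\leq m\leq7$, and $3\gamma^2+(4-m)\gamma^3>1/4$;
\item $(X,C)$ is a $3$-point blowup of $(\pr^1\times\pr^1,\text{diagonal})$, and $3\gamma^2-\gamma^3>1$.
\end{itemize}
\item Assume that $X$ is a del Pezzo surface of degree at least $6$. Then $(X,cC)$ is K-semistable $($resp., K-stable$)$ if and only if the following inequalities hold $($resp., hold strictly$)$:
\begin{itemize}
\item[(a)] $S(C)\leq\gamma$;
\item[(b)] $S(B)\leq1$ for every basic curve $B$;
\item[(c)] $aS(B)+S(B')\leq1+a\gamma$ for every basic curve $B$, every $p\in B\cap C$, and every $n$-curve $B'\ni p$ with $n\leq1$ and $B\cdot B'=1$. Here $a:=(B\cdot C)_p$ is the local intersection number.
\end{itemize}
If the pair is K-semistable but not K-stable, then it is K-polystable if and only if $\Aut(X,C)$ contains $\G_m$ and each curve giving equality in {\rm(a)} or {\rm(b)} is fixed pointwise by some $\G_m\subset\Aut(X,C)$.
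\end{enumerate}
\end{thm}

In (1), the answer depends neither on the moduli of $X$ nor on the position of $C$. In (2) there are only finitely many different inequalities, and they are explicit. Indeed, (a) is solved in Proposition \ref{boundary}, and a big divisor $D$ on a del Pezzo surface has volume $D^2+\sum_E\min\{0,D\cdot E\}^2$, where $E$ runs over the $(-1)$-curves.

The divisor $-(K_X+C)$ is nef if and only if $(X,C)$ is asymptotically log del Pezzo in the sense of \cite{CR}. Cheltsov and Rubinstein asked which of these pairs are K-polystable, and this question was a motivation for \cite{Fuj}. For $C\in|-K_X|$ the answer is known for every $c$ (see \cite{MPZ,JP}). We obtain the answer in all the other cases. We write $e$ for a minimal section of $\F_n$, and $e_\infty$ for a $1$-curve on $\F_1$. A smooth curve of bidegree $(2,1)$ on $\pr^1\times\pr^1$ is a double cover of one factor, and so it has two \emph{ramification points}.

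\begin{corollary}\label{maincor}
Assume that $-(K_X+C)$ is nef and nonzero. Then $(X,cC)$ is K-polystable exactly in the following cases.
\begin{enumerate}
\item $(X,C)$ is an $m$-point blowup of $(\pr^2,\text{conic})$ with $m\leq7$, $m\neq1$ and $3\gamma^2+(4-m)\gamma^3>1/4$. If $m=2$, then we also require $3\gamma^3+3\gamma^2-3\gamma<1$.
\item $(X,C)$ is an $m$-point blowup of $(\pr^1\times\pr^1,\text{diagonal})$ with $m\in\{0,2,3\}$ and $3\gamma^2+(2-m)\gamma^3>1$.
\item $X=\F_1$, $C\in|2e_\infty|$ and $4\gamma^2<3$.
\item $(X,C)$ is an $m$-point blowup of $(\pr^1\times\pr^1,C')$, with $C'$ of bidegree $(2,1)$, and one of the following holds:
\begin{itemize}
\item $m=0$ or $m\geq3$;
\item $m=1$, the center is not a ramification point, and $7\gamma^2+3\gamma<6$;
\item $m=2$, and both or neither of the centers are ramification points.
\end{itemize}
\end{enumerate}
\end{corollary}

For sufficiently small $\gamma$, Corollary \ref{maincor} is the outcome of \cite{CR,Fujbig,CRZ,FLSZZ,Fujunif}. Some members of (4) with $m\leq2$ are treated for all $\gamma$ in \cite{CR,FLSZZ}. In other directions, Jin \cite{Jin} studied boundaries consisting of two disjoint sections, and Loginov and Zhou \cite{Log,LZ} studied pairs of Maeda type in higher dimension. We do not classify pairs with reducible boundary. For them the analogue of Theorem \ref{mainthm} (1) is false (Remark \ref{disconnected}).

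As in \cite{Fuj}, we work with weighted blowups and estimate their invariants through a few curves of low degree. We also rely on the theory of optimal destabilization \cite{BLZ,LXZ}, which restricts the weights. The main point is that, outside degree at least $6$, each remaining divisor has enough $(-1)$-curves nearby to prevent it from destabilizing, whatever the class of $C$.

In \S\ref{K_section} we collect the results that we quote and prove some elementary estimates. In \S\ref{blowup_section} we single out the relevant weighted blowups, and in \S\ref{boundary_section} we compute the invariant of $C$. The two parts of Theorem \ref{mainthm} are proved in \S\ref{general_section} and \S\ref{toric_section}, and Corollary \ref{maincor} is proved in \S\ref{cor_section}. Our terminology for singularities is that of \cite{KM}. Curves are irreducible, and we often denote a curve and its strict transform by the same letter.

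\section{K-stability of log del Pezzo pairs}\label{K_section}

For a prime divisor $F$ over $X$, let $A(F)$ be its log discrepancy with respect to $(X,cC)$, and let $S(F)$ be given by the same integral as above. We put
\[
\beta(F):=A(F)-S(F),\qquad\delta:=\inf_F\frac{A(F)}{S(F)}.
\]
The functions $A$ and $S$ extend to quasi-monomial valuations, and the infimum does not change \cite{BJ}. Here $S(v)$ is the limit, over divisible $r$, of the largest average value of $v/r$ on a basis of $H^0(X,rL)$. A \emph{minimizer} is a divisor or valuation attaining $\delta$.

\begin{definition}[{see \cite{Fujval,Li,BX,Fuj}}]
The pair $(X,cC)$ is \emph{K-semistable} (resp., \emph{K-stable}) if $\beta(F)\geq0$ (resp., $>0$) for all $F$. A divisor is \emph{product-type} if it is induced by a one-parameter subgroup of $\Aut(X,C)$. A K-semistable pair is \emph{K-polystable} if every $F$ with $\beta(F)=0$ is product-type.
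\end{definition}

A curve on $X$ is product-type if and only if some $\G_m\subset\Aut(X,C)$ fixes it pointwise. Inverting a one-parameter subgroup changes the sign of $\beta$. Hence $\beta$ vanishes on the product-type divisors of a K-semistable pair.

\begin{thm}\label{known}
Assume that $\delta\leq1$.
\begin{enumerate}
\item {\rm(\cite[Theorems 1.1 and 1.2]{LXZ})} Some prime divisor is a minimizer. The associated graded ring of the section ring of $L$ with respect to any minimizer is finitely generated.
\item {\rm(\cite[Theorem 1.1]{BLZ} and \cite[Theorem 4.12]{Xu}; see also \cite[Chapter 4]{Xubook})} If a prime divisor $F$ is a minimizer, then there are $\eta\in(0,1)\cap\Q$ and an effective $D\sim_\Q\eta L$ such that $(X,cC+D)$ is lc and $F$ is its only lc place.
\end{enumerate}
\end{thm}

\begin{lemma}\label{poly}
Assume that $(X,cC)$ is K-semistable but not K-stable. It is K-polystable if and only if $\Aut(X,C)$ contains $\G_m$ and every curve $B\subset X$ with $\beta(B)=0$ is product-type.
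\end{lemma}

\begin{proof}
The conditions are clearly necessary. Assume that they hold, and let $T$ be a maximal torus of $\Aut(X,C)$. If $\dim T=2$, then the pair is toric, and it is K-polystable by \cite[Theorem 1.4]{LWX}.

Let $\dim T=1$. By the criterion in complexity one (\cite[Theorem 1.31]{ACC}, \cite[Theorem 3.2]{Liu}), it suffices to show that $\beta(B)>0$ for every $T$-invariant curve $B\subset X$ on which $T$ acts nontrivially. If $\beta(B)=0$, then a one-dimensional torus $T'$ fixes $B$ pointwise. The tori $T$ and $T'$ are maximal in the stabilizer of $B$, so they are conjugate there. Thus $T$ fixes $B$ pointwise, a contradiction.
\end{proof}

For the rest of this section, $F$ is either a curve on $Y:=X$, or the exceptional curve of a weighted blowup $Y\to X$. We write $L$ also for its pullback to $Y$, and we put $A:=A(F)$. Let $\tau$ be the largest $u$ such that $L-uF$ is pseudo-effective. For $0\leq u\leq\tau$, take the Zariski decomposition
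\[
L-uF=P(u)+N(u),\qquad\text{and put}\quad h(u):=P(u)\cdot F.
\]
We use the following standard facts \cite[\S6]{LM}, \cite{KLM}. The divisor $N(u)$ increases with $u$, is piecewise linear in $u$, and does not contain $F$. The function $h$ is concave, and it is positive on $(0,\tau)$. Finally,
\[
\int_0^\tau h(u)\,du=\frac{L^2}{2},\qquad S(F)=\frac{2}{L^2}\int_0^\tau uh(u)\,du.
\]
Since $P(u)$ is nef, every curve $B\subset Y$ satisfies
\begin{equation}\label{enter}
N(u)\cdot B\leq(L-uF)\cdot B.
\end{equation}
In particular, $\coeff_BN(u)\geq((L-uF)\cdot B)/B^2$ if $B^2<0$. Moreover, for every $\R$-divisor $R$ supported in $N(u)$, we have
\begin{equation}\label{slope}
h'(u)\leq-(F+R)^2
\end{equation}
away from the break points. Indeed, $F+N'(u)$ is orthogonal to the components of $N(u)$, so $h'=-(F+N')^2$. By negative definiteness, $(F+R)^2=(F+N')^2+(R-N')^2\leq(F+N')^2$.

Part (3) of the next lemma is a variant of the formula $3S=\varepsilon+\tau$ used in \cite[\S2]{Fuj} for Picard number one.

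\begin{lemma}\label{concave}
\begin{enumerate}
\item If $S(F)\geq A$, then $\tau\geq3A/2$ and $h(3A/2)>0$.
\item Assume that $S(F)\geq A$, that $\tau\leq2A$, and that $h(A+w)\leq h(A-w)$ for $0\leq w\leq\tau-A$. Then $\tau=2A$, and equality holds for all $w$.
\item Let $R$ be an effective $\Q$-divisor such that $H:=F+R$ is nef, $H\cdot R=0$ and $\kappa:=H^2>0$. Let $0\leq u_1<u_2$. Assume that $L\cdot H\leq\kappa u_2$, and that $\Supp R\subset\Supp N(u)$ for $u_1<u\leq\tau$. Then $3S(F)\leq u_1+u_2$. If equality holds, then $L^2=\kappa u_2(u_2-u_1)$.
\end{enumerate}
\end{lemma}

\begin{proof}
Multiplying a density by a nonconstant nonincreasing function moves its mean strictly to the left. Since $h(u)/u$ is nonincreasing, we get $S(F)\leq2\tau/3$, with equality only if $h$ is proportional to $u$. This gives (1). Assertion (2) follows from $\int(u-A)h\,du\geq0$.

In (3), we have $h(u)\leq P(u)\cdot H\leq\kappa(u_2-u)$. If $\tau\leq u_1$, then $3S(F)\leq2\tau<u_1+u_2$. Otherwise put $u_3:=u_1+h(u_1)/\kappa\leq u_2$. Let $g$ be the piecewise linear function whose graph joins $(0,0)$, $(u_1,h(u_1))$ and $(u_3,0)$; if $u_1=0$, the first segment is omitted. By \eqref{slope}, $h'\leq-\kappa$ on $(u_1,\tau)$. Extend $h$ by zero. By concavity, $h/g$ is nonincreasing on $(0,u_3)$. The mean of $g$ is $(u_1+u_3)/3$, which proves the inequality. Equality forces $u_3=u_2$ and $h=g$.
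\end{proof}

The surface $X$ is rational, and $-K_X\cdot B\geq L\cdot B>0$ for every curve $B\neq C$. Hence such a curve is a $(-1)$-curve if $B^2<0$, and a $0$-curve if $B^2=0$.

\begin{lemma}\label{curves}
A curve $B\neq C$ with $S(B)\geq1$ is basic.
\end{lemma}

\begin{proof}
We may assume that $n:=B^2>0$. Take $F=B$. Then $0<h(3/2)\leq L\cdot B-3n/2$, so $(K_X+B)\cdot B<0$. Thus $B$ is an $n$-curve and $L\cdot B\leq n+2$. Lemma \ref{concave} (3), with $R=0$, $u_1=0$ and $u_2=(L\cdot B)/n$, gives $3\leq3S(B)\leq u_2\leq(n+2)/n$. Hence $n=1$ and $L^2=(L\cdot B)^2$. By the Hodge index theorem, $B$ is proportional to $L$. So the birational morphism $X\to\pr^2$ given by $|B|$ is an isomorphism.
\end{proof}

\section{Weighted blowups of surfaces}\label{blowup_section}

For $p\in C$ and an integer $a\geq1$, take local coordinates $(x,y)$ at $p$ with $C=(y=0)$. Let $F_{p,a}$ be the exceptional curve of the blowup with weight $1$ on $x$ and weight $a$ on $y$. We have $A(F_{p,a})=1+a\gamma$.

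\begin{proposition}\label{reduction}
Assume that $\delta\leq1$. Then there is a minimizer which is $C$, a basic curve, or a divisor $F_{p,a}$ satisfying one of the following:
\begin{itemize}
\item[(i)] $a\geq2$, and $(B\cdot C)_p=a$ for some basic curve $B$;
\item[(ii)] $a=1$, and two basic curves $B$, $B'$ with $B\cdot B'=1$ meet $C$ transversally at $p$.
\end{itemize}
\end{proposition}

We assume $\delta\leq1$ throughout this section. Let $F$ be a divisorial minimizer whose center is a point $p$. Take $D$ as in Theorem \ref{known} (2), and let $\sigma\colon Y\to X$ extract $F$. Let $\Theta$ be the strict transform of $cC+D$. Then $(Y,F+\Theta)$ is plt, and
\begin{equation}\label{plt}
-(K_Y+F+\Theta)\sim_\Q(1-\eta)L.
\end{equation}
Decreasing $D$ slightly, we see that $Y$ is of Fano type. In particular, $\tau$ and the break points of $h$ are rational.

By \cite[Proposition 6.2.6]{Pro}, $\sigma$ is a weighted blowup, say with weight $b$ on $x$ and weight $a$ on $y$, where $a\geq b$ are coprime. We have $F\simeq\pr^1$, $F^2=-1/(ab)$ and $A\leq a+b$. Let $q_x$ and $q_y$ be the points of $F$ on the strict transforms of $(x=0)$ and $(y=0)$. They are cyclic quotient points of orders $a$ and $b$, and $Y$ is smooth elsewhere.

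A point of $F$ is \emph{marked} if it is singular on $Y$ or lies on $C\cup\Supp N(\tau)$. A curve \emph{crosses} $F$ if it meets $F$ at a smooth point of $Y$.

\begin{lemma}\label{three}
If $F$ has at least three marked points, then $F=F_{p,a}$, and {\rm(i)} or {\rm(ii)} holds.
\end{lemma}

\begin{proof}
\textbf{Step 1.}
Let $Y\to Y'$ contract $\Supp N(\tau)$. Adding a general member of $|(1-\eta)L|_\Q$ to $F+\Theta$ gives a plt pair with trivial log canonical class. Its pushforward is crepant, so $(Y',F)$ is plt. By \cite[\S4.1]{KM}, on any resolution of $Y'$ the curve $F$ and the exceptional curves form a simple normal crossing union of smooth rational curves without cycles.

We apply this to the minimal resolution of $Y$, all of whose exceptional chains over $Y$ are attached to $F$. It follows that a component $B$ of $N(\tau)$ which crosses $F$ is smooth and rational, lies in the smooth locus of $Y$, and satisfies $B\cdot F=1$. Moreover, any two such components are disjoint.

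\textbf{Step 2.}
Let $\nu$ be the number of such components other than $C$. Let $B$ be one of them, and put $k:=-B^2$ on $Y$. Since $L-AF=-(K_Y+F+cC)$, we have
\begin{equation}\label{degree}
0<L\cdot B\leq A-(k-1).
\end{equation}
Thus $k\leq a+b+1$. By \eqref{enter},
\[
\coeff_BN(3A/2)\geq\frac{A/2+k-1}{k}\geq\frac Ak\Bigl(\frac12+\frac{k-1}{a+b}\Bigr)\geq\frac{3A}{2(a+b+1)},
\]
because the third expression is nonincreasing in $k$. On the other hand, $h(u)=u/(ab)-N(u)\cdot F$, and $h(3A/2)>0$ by Lemma \ref{concave} (1). Therefore
\[
\nu ab<a+b+1.
\]

If $b\geq2$, then $\nu=0$. The initial form of an equation of the smooth curve $C$ is then a monomial, so $C$ does not cross $F$. This leaves only two marked points. Hence $b=1$. If $a\geq2$, then $\nu\leq1$, and if $a=1$, then $\nu\leq2$. The curve $C$ meets $F$ in at most one point. So $\nu$ attains its bound, and $C$ and these $\nu$ curves cross $F$ at distinct points. In particular $F=F_{p,a}$. Moreover, each $\sigma(B)$ is an $n$-curve with $n=a-k$ and $(\sigma(B)\cdot C)_p=a$. If $a=1$, then the two images have intersection number $1$ by Step 1.

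\textbf{Step 3.}
It remains to see that $\sigma(B)$ is basic. Assume that $n\geq1$. By \eqref{degree} and $A\leq a+1$, we have $L\cdot B\leq A(n+2)/(a+1)$. We apply Lemma \ref{concave} (3) with
\[
R=\frac Bk,\qquad\kappa=\frac{n}{ak},\qquad u_1=L\cdot B,\qquad u_2=\frac{au_1}{n}.
\]
This gives $3n(a+1)\leq(n+2)(n+a)$, that is, $(n-1)(n-2a)\geq0$. Since $n<a$, we get $n=1$ and equality throughout. Thus $L^2=(L\cdot B)^2$, and $X=\pr^2$ as in Lemma \ref{curves}.
\end{proof}

When there are at most two marked points, we move the weights. Families of monomial valuations on surfaces have been studied in a similar way in \cite{CFKLRS}, \cite[\S6]{LXZ} and \cite{Pen}.

Given formal coordinates $(x,y)$ at $p$ and $t>0$, let $v_t$ be the monomial valuation with $v_t(x)=1$ and $v_t(y)=t$. We have $A(v_t)=1+t-cv_t(C)$. The function $S(v_t)$ is continuous, since $v_t\leq v_{t'}\leq(t'/t)v_t$ on $\mathcal O_{X,p}$ for $t\leq t'$. If $t$ is irrational, then each nonzero section of $rL$ has an initial monomial $x^iy^j$. Let $\Omega_t$ be the closed convex hull of all the points $(i,j)/r$. This Okounkov body has area $L^2/2$. If $(\bar x,\bar y)$ is its barycenter, then $S(v_t)=\bar x+t\bar y$ (see \cite{KK,BJ}).

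\begin{lemma}\label{constant}
Let $v_{t_0}$ be a minimizer. If $t_0$ is rational, assume that the corresponding divisor has no marked points other than $q_x$ and $q_y$. Then $v_t$ is a minimizer for all $t$ near $t_0$, and $\Omega_t$ is the same polygon for all irrational $t$ near $t_0$.
\end{lemma}

\begin{proof}
We claim that there are finitely many sections of multiples $rL$ whose $v_{t_0}$-initial forms are monomials $x^iy^j$, and such that the points $(i,j)/r$ span a polygon $\Omega$ of area at least $L^2/2$. For irrational $t_0$ this follows from Theorem \ref{known} (1).

Let $t_0=a/b$, let $u\in[0,\tau]$ be rational, and let $r$ be sufficiently divisible. By \eqref{plt} and Kawamata--Viehweg vanishing, $H^1(Y,rP(u)-F)=0$. So $|rP(u)|$ has members which restrict on $F$ to $rh(u)q_x$ and to $rh(u)q_y$. Adding $rN(u)+ruF$, we get two sections of $rL$ whose strict transforms meet $F$ only in $\{q_x,q_y\}$. Their initial forms are therefore monomials. The two exponents lie on the line $bi+aj=ru$, and they differ by $rh(u)(a,-b)$. Let $u$ run over $0$, $\tau$ and the break points of $h$. The resulting polygon has area at least $\int h\,du=L^2/2$, as claimed.

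For $t$ near $t_0$, these sections keep their initial monomials. Hence $\Omega\subset\Omega_t$ for irrational $t$, and equality follows by comparing areas. So $S(v_t)$ is affine near $t_0$. The same holds for $A(v_t)$, since the initial form of an equation of $C$ is a monomial. The affine function $A(v_t)-\delta S(v_t)$ is nonnegative and vanishes at $t_0$. Thus it vanishes identically.
\end{proof}

\begin{proof}[Proof of Proposition \ref{reduction}]
By Theorem \ref{known} and Lemmas \ref{curves} and \ref{three}, we may assume that some exceptional divisor $F$ is a minimizer, and that every such divisor has at most two marked points. We shall find a curve on $X$ which is a minimizer.

Write $\ord_F=bv_{t_0}$ with $t_0=a/b\geq1$. We can choose the coordinates so that Lemma \ref{constant} applies. This is automatic if $b\geq2$. If $b=1<a$, we subtract a multiple of $x^a$ from $y$, and if $a=1$, we make a linear change. Let $\Omega$ be the resulting polygon.

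Let $(t_0,t_1)$ be the largest interval on which $v_t$ is a minimizer and, for irrational $t$, $\Omega_t=\Omega$. If $t_1<\infty$, then $v_{t_1}$ is a minimizer by continuity. By Lemma \ref{constant} and maximality, $t_1$ is an integer, and $t_1\geq2$. Subtracting a multiple of $x^{t_1}$ from $y$ does not change $v_t$ for $t\leq t_1$. For a suitable multiple, Lemma \ref{constant} applies at $t_1$, and the interval extends. The successive changes occur at increasing integers, so they converge formally. We obtain coordinates for which $t_1=\infty$.

Fix $r$. Choose a basis of $H^0(X,rL)$ with distinct initial monomials for the lexicographic order which first compares the exponents of $y$. For $t\gg0$ these are also the $v_t$-initial monomials. So their exponents lie in $r\Omega$, and by Riemann--Roch they account for all but $O(r)$ of its lattice points. In particular, $y$ divides some section. Hence $(y=0)$ is a branch of a curve $B\subset X$, and $\ord_B=\ord_y$. The same count gives $S(B)=\bar y=\lim_{t\to\infty}S(v_t)/t$. Since $A(B)=\lim_{t\to\infty}A(v_t)/t$, the curve $B$ is a minimizer. By Lemma \ref{curves}, it is $C$ or basic.
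\end{proof}

The next lemma is our main estimate. Its hypotheses do not involve the class of $C$.

\begin{lemma}\label{estimate}
Let $B\neq C$ be an $n$-curve with $n\in\{-1,0\}$, let $p\in B\cap C$, and put $a:=(B\cdot C)_p$. Then $\beta(F_{p,a})>0$ in each of the following cases. Here the $G_i$ denote pairwise disjoint $(-1)$-curves with $G_i\cdot B=1$ and $p\notin G_i$. Also, $B'\neq C$ denotes a curve through $p$ with $B\cdot B'=1$ which is disjoint from the $G_i$.
\begin{enumerate}
\item $a\geq2$, and there exist $G_1,\dots,G_{2-n}$.
\item $n=-1$, and there exist $G_1$, $G_2$ and a $(-1)$-curve $B'$.
\item $n=-1$, $a=1$, and there exist $G_1$, $G_2$ and a $0$-curve $B'$.
\item $n=0$, $a=1$, there exists a $0$-curve $B'$, and $X\not\simeq\pr^1\times\pr^1$.
\end{enumerate}
\end{lemma}

\begin{proof}
Put $F:=F_{p,a}$, and assume that $S(F)\geq A=a+1-ca$. All intersection numbers below are taken on $Y$. We have
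\[
B\cdot F=1,\quad B^2=n-a,\quad0<L\cdot B\leq n+2-ca,\quad L\cdot G_i\leq1.
\]
For $u>A+1$, the coefficient of $B$ in $N(u)$ exceeds $1$. By \eqref{enter}, every $G_i$ then lies in $N(u)$.

(1) Put $R:=B+\sum G_i$. Then $R\cdot G_i=0$, $R\cdot B=2-a$, $R\cdot F=1$ and $L\cdot R\leq4-ca$.

Let $a\geq3$. We apply Lemma \ref{concave} (3) to $H=F+R/(a-2)$, with $\kappa=2/(a(a-2))$, $u_1=A+1$ and $u_2=a(4-ca)/2$. Since $ca<2$, we have
\[
u_2-u_1=(a-2)\Bigl(1-\frac{ca}2\Bigr)>0,\qquad3A-u_1-u_2=1+\frac{ca}{2}(a-4)>0.
\]
This contradicts $S(F)\geq A$.

Let $a=2$. Then $R$ is nef, so $\tau\leq A+1$. If $n=-1$, then $A>2$, which contradicts Lemma \ref{concave} (1). If $n=0$, then $B$ lies in $N(u)$ for $u>A-1$, and $(F+B/2)^2=0$. So $h$ is nonincreasing on $[A-1,\tau]$. Since $\tau\leq A+1<2A$, this contradicts Lemma \ref{concave} (2).

(2) We have $B'\cdot B=0$, $B'\cdot F=1/a$, $B'^2=-(a+1)/a$ and $L\cdot B'\leq1-c=(A-1)/a$. Thus $B$, $B'$ and $G_1$ lie in $N(u)$ for $u>A-a$, $u>A-1$ and $u>A+1$, respectively. We apply \eqref{slope} to the three divisors
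\[
\frac{B}{a+1},\qquad\frac{B+B'}{a+1},\qquad\frac{B+G_1}{a}+\frac{B'}{a+1}.
\]
On the three respective ranges, this gives
\[
h'\leq\frac1{a(a+1)},\qquad h'\leq0,\qquad h'\leq-\frac1{a(a+1)}.
\]
Hence $h(A+w)\leq h(A-w)$ for $0\leq w\leq\min\{a,\tau-A\}$. The effective divisor
\[
B+G_1+G_2+(a-1)\Bigl(F+\frac{B'}{a+1}\Bigr)
\]
is orthogonal to $B$, $B'$, $G_1$, $G_2$, and it has degree $2/(a+1)$ on $F$. So it is nef, and
\[
\tau\leq\frac{a+1}2(3-ca)+\frac{a-1}2\leq A+a.
\]
Since $A-a\geq L\cdot B>0$, we get $\tau<2A$. This contradicts Lemma \ref{concave} (2).

(3) The curves $B$ and $B'$ lie in $N(u)$ for $u>A-1$ and $u>A$, respectively. By \eqref{slope}, we have $h'\leq1/2$ and $h'\leq-1/2$ on these ranges. The divisor $B+G_1+G_2$ is nef, so $\tau\leq A+1<2A$. This again contradicts Lemma \ref{concave} (2).

(4) We have $h(0)=0$ and $h'\leq1$. For $u>A$, both $B$ and $B'$ lie in $N(u)$, and so $h'\leq-1$. Lemma \ref{concave} (2) forces $h(u)=\min\{u,2A-u\}$ on $[0,2A]$, whence $L^2=2A^2$. On $X$ we have $(B+B')^2=2$ and $L\cdot(B+B')\leq2A$. By the Hodge index theorem, $B+B'$ is proportional to $L$. Thus the birational morphism $X\to\pr^1\times\pr^1$ given by $|B|$ and $|B'|$ is an isomorphism.
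\end{proof}

\section{On the boundary curve}\label{boundary_section}

The use of $C$ itself as a test divisor goes back to \cite{LS,Fujbig}.

\begin{proposition}\label{boundary}
If $-(K_X+C)$ is not big, then $\beta(C)>0$. If it is big, then $(X,C)$ is an $m$-point blowup of one of the pairs $(X',C')$ in the following table.
\[
\begin{array}{c|ccccc}
X'&\pr^2&\pr^2&\pr^1\times\pr^1&\F_1&\F_n\ (n\geq0)\\
C'&\text{line}&\text{conic}&\text{diagonal}&e_\infty&e\\\hline
\lambda&4&1/4&1&2&n+3
\end{array}
\]
For every such blowup,
\begin{equation}\label{cubic}
\tfrac32L^2\beta(C)=3\gamma^2+C^2\gamma^3-\lambda.
\end{equation}
\end{proposition}

\begin{proof}
Take $F=C$, and put $M:=-(K_X+C)=L-\gamma C$. If $M$ is not big, then $S(C)<\tau\leq\gamma=A(C)$.

Assume that $M$ is big. Then $0<h(\gamma)=2-2g(C)-N(\gamma)\cdot C$. So $C$ is rational and $N(\gamma)\cdot C<2$. A curve $B$ with $M\cdot B<0$ would be a $(-1)$-curve with $B\cdot C\geq2$ and $\coeff_BN(\gamma)\geq1$, which is impossible. Hence $M$ is nef. By the Hodge index theorem, the $M$-trivial curves are pairwise disjoint $(-1)$-curves, each meeting $C$ once. Let $\pi\colon(X,C)\to(X',C')$ contract them. Then $M=\pi^*M'$, where $M':=-(K_{X'}+C')$ is ample. By Maeda's classification \cite{Mae} (see \cite[\S7]{Fuj}), $(X',C')$ is in the table.

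In the five cases, put $\varepsilon:=2$, $1/2$, $1$, $1$, $1$, respectively. The divisor $M'+sC'$ is nef for $-\varepsilon\leq s\leq0$, and it is not big for $s=-\varepsilon$. Put $s:=\gamma-u$. Then $P(u)=M+sC$ for $s\geq0$, and $P(u)=\pi^*(M'+sC')$ for $s\leq0$. Therefore
\[
\frac{L^2}{2}\beta(C)=\int_0^\gamma s(2+sC^2)\,ds+\int_{-\varepsilon}^0s(2+sC'^2)\,ds.
\]
This is \eqref{cubic}, with $\lambda=3\varepsilon^2-C'^2\varepsilon^3$.
\end{proof}

\begin{corollary}\label{sign}
Assume that $-(K_X+C)$ is big and $\beta(C)\geq0$. Then $C'$ is a conic and $m\leq7$, or $C'$ is the diagonal and $m\leq3$, or $C'=e_\infty$ and $m\leq1$. Moreover, $\beta(C)=0$ only if $m=0$ and $C'$ is a conic or the diagonal.
\end{corollary}

\begin{proof}
We have $C^2=C'^2-m$. For $0<\gamma<1$,
\[
3\gamma^2+\gamma^3<4,\quad3\gamma^2<3,\quad3\gamma^2-\gamma^3<2,\quad3\gamma^2-2\gamma^3<1.
\]
These inequalities exclude the line, the section $e$, the curve $e_\infty$ with $m\geq2$, and the diagonal with $m\geq4$. For a conic with $m\geq8$, the inequality $L\cdot C=2+C^2\gamma>0$ gives $\gamma<1/2$. Then $3\gamma^2-4\gamma^3<1/4$, which excludes this case.

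Assume that $\beta(C)=0$. For $e_\infty$ we would get $\gamma=\sqrt3-1$ or $\sqrt{2/3}$, and these are irrational. In the other two cases, $z:=1/\gamma>1$ satisfies $z^3-12z=16-4m$ or $z^3-3z=2-m$. So $z$ is an integer. In the given ranges this forces $m=0$.
\end{proof}

\section{On surfaces other than toric del Pezzo surfaces}\label{general_section}

In this section, $X$ is not a del Pezzo surface of degree at least $6$. By Proposition \ref{boundary} and Corollary \ref{sign}, the cases listed in Theorem \ref{mainthm} (1) are exactly those with $\beta(C)\geq0$, and in all of them $\beta(C)>0$. So that statement follows from the next theorem.

\begin{thm}\label{general}
If $\beta(C)>0$, then $(X,cC)$ is K-stable.
\end{thm}

\begin{proof}
It suffices to show that $\beta>0$ for every divisor listed in Proposition \ref{reduction}. By Corollary \ref{sign}, we have:
\begin{itemize}
\item[($*$)] $(X,C)$ is not an $m$-point blowup of $(\pr^2,\text{line})$, $(\F_n,e)$ or $(\F_1,e_\infty)$.
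\end{itemize}
In particular, $X$ has Picard number at least $3$. Hence every $(-1)$-curve lies in a fiber of some $\pr^1$-fibration. A singular fiber which does not contain $C$ consists of two $(-1)$-curves. When we contract a fibration to some $\F_k$, switching the component contracted in such a fiber changes $k$ by one.

\textbf{Step 1.}
Let $E\neq C$ be a $(-1)$-curve, and assume that $S(E)\geq1$. We take $F=E$ in \S\ref{K_section}. Let $B_1,B_2,\dots$ be the $(-1)$-curves, other than $E$ and $C$, which meet $E$. Put $\mu:=\sum(B_i\cdot E)^2$. Since $L\cdot B_i\leq1$, these curves lie in $N(u)$ for $1<u\leq\tau$. In particular they are pairwise disjoint. By \eqref{slope},
\[
h(0)\leq1,\qquad h'\leq1,\qquad h'\leq1-\mu\ \text{ on }(1,\tau).
\]
If $\mu\geq3$, then $\tau\leq2$ and $h(1+w)<h(1-w)$ for $w>0$. This contradicts Lemma \ref{concave} (2).

\textbf{Step 2.}
Assume that $\mu=2$. Let $X\to X_1$ contract $B_1$ and $B_2$. The image of $E$ is a $1$-curve. It defines a birational morphism $X_1\to\pr^2$, which is an isomorphism near that curve. This morphism is not an isomorphism, as otherwise $X$ would be the del Pezzo surface of degree $7$.

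Let $z\in\pr^2$ be a point which it blows up. The lines through $z$ give a fiber class $f_z$ on $X$ with $f_z\cdot E=1$. Thus $\tau\leq L\cdot f_z=2-c(C\cdot f_z)$. By Lemma \ref{concave} (2), we get $\tau=2$, $C\cdot f_z=0$ and $h(2)=h(0)>0$. So $P(2)$ is a nonzero nef class orthogonal to $f_z$, hence a multiple of $f_z$. This shows that $z$ is unique.

The strict transform of the first exceptional curve over $z$ has degree $1$ on $f_z$. So it is not $C$, and it is a $(-1)$-curve. Therefore $X_1=\F_1$, and $X$ is the blowup of $\pr^2$ at three non-collinear points. This is excluded.

\textbf{Step 3.}
Assume that $\mu=1$. Let $X\to X_1$ contract $B_1$. The image of $E$ is a fiber of a fibration $X_1\to\pr^1$. A horizontal $(-1)$-curve of $X$ other than $C$ misses $E$, so it meets $B_1$, and its image is not negative. Thus $C$ is the only possible horizontal negative curve on $X_1$. Since $X_1\not\simeq\F_0$, there is a negative section. Hence $C$ is a section, say with $C^2=-n<0$ on $X_1$.

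Let $r$ be the number of singular fibers of $X_1$. Contracting their components disjoint from $C$, we get $\F_n$ and $r$ points outside $e$ in distinct fibers. Any $n+1$ or fewer points outside $e$ in distinct fibers lie on a section disjoint from $e$. Such a section has self-intersection number $n$. Hence $r\leq n$, as otherwise $X_1$ would have a second negative section.

So there is a section disjoint from $e$ which passes through the $r$ points, and also through the image of $B_1$ if that point is outside $e$. Let $\Sigma\subset X$ be its strict transform. Then $\Sigma$ and $C$ are disjoint, and they meet different components of every singular fiber. Contract the components which meet $C$. We get a Hirzebruch surface on which $C$ is a section of self-intersection number $-\Sigma^2\leq1$. This contradicts ($*$).

\textbf{Step 4.}
Assume that $\mu=0$. Take a fibration which contracts $E$. The fiber containing $E$ must contain $C$, and its other components are pairwise disjoint $(-1)$-curves. Contract them, together with one component of every other singular fiber. We get $\F_k$, and $k\leq1$ because $C$ is vertical.

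If $k=0$, then the horizontal ruling through the image of $E$ gives a negative curve, other than $C$, which meets $E$. So $k=1$ for every choice of components. Hence there is no other singular fiber. No center lies on $e$, because every section on $X$ has self-intersection number at least $-1$. Contracting $e$, we see that $(X,C)$ is an $m$-point blowup of $(\pr^2,\text{line})$. This contradicts ($*$).

We have shown that $S(E)<1$ for every $(-1)$-curve $E\neq C$. A $0$-curve $B$ is linearly equivalent to a singular fiber, which contains such an $E$. So $S(B)\leq S(E)<1$. Thus $\beta>0$ for all basic curves.

\textbf{Step 5.}
Let $f$ be a fiber of a $\pr^1$-fibration with $C\cdot f\geq2$. We claim that there is a birational morphism $X\to X_5$ over $\pr^1$ onto the quintic del Pezzo surface, which is an isomorphism near $f$ and over the ten $(-1)$-curves of $X_5$.

Indeed, $C$ is neither vertical nor a section. So every section has self-intersection number at least $-1$, and we can contract the fibration to $\F_1$. This presents $X$ as the blowup of $\pr^2$ at distinct points $z_0,\dots,z_r$, where the fibers come from the lines through $z_0$. No three of the points are collinear, by the bound on sections and the shape of the fibers. Our assumption on $X$ gives $r\geq3$. Let $X_5$ be the blowup at $z_0$ and three of the other points, including the one on $f$ if $f$ is singular. Its $(-1)$-curves are vertical or are sections. So their strict transforms differ from $C$ and remain $(-1)$-curves. This proves the claim.

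Recall that each $(-1)$-curve on $X_5$ meets exactly three others, which are pairwise disjoint. Moreover, $X_5\to\pr^1$ has four pairwise disjoint sections which are $(-1)$-curves.

\textbf{Step 6.}
Consider $F_{p,a}$ in case (i) of Proposition \ref{reduction}. If $B$ is a $0$-curve, we apply Step 5 with $f=B$. At least three of the four sections miss $p$, so Lemma \ref{estimate} (1) applies.

If $B$ is a $(-1)$-curve, take a fiber $f$ containing it. Since $B\cdot C\geq2$, the curve $C$ is not a component of $f$, and $C\cdot f\geq2$. Step 5 gives three pairwise disjoint $(-1)$-curves, other than $C$, which meet $B$. If none of them contains $p$, then Lemma \ref{estimate} (1) applies. Otherwise Lemma \ref{estimate} (2) applies.

\textbf{Step 7.}
Consider case (ii). If $B$ and $B'$ are $(-1)$-curves, we apply Step 5 with $f=B+B'$, and then Lemma \ref{estimate} (2). If both are $0$-curves, we apply Lemma \ref{estimate} (4).

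Finally, let $B$ be a $(-1)$-curve and $B'$ a $0$-curve. For the fibration $|B'|$, the curve $B$ is a section and $C$ is horizontal. There are at least two singular fibers, since otherwise $X$ would be a del Pezzo surface of degree $7$ or $8$. The components meeting $B$ in two of these fibers serve as $G_1$ and $G_2$ in Lemma \ref{estimate} (3).

Thus $\beta(F_{p,a})>0$ in every case.
\end{proof}

\begin{remark}\label{disconnected}
The irreducibility of $C$ is needed. On $X_5$, let $D$ be the disjoint union of the three $(-1)$-curves meeting a given $(-1)$-curve $E$. Then $-(K_{X_5}+D)\sim2E$ is not big, and $(X_5,cD)$ is a log del Pezzo pair for $c<1/3$. As $c\to1/3$, the function $h$ of $E$ tends to $\min\{u,4-2u\}$. So $S(E)$ tends to $10/9>1$.
\end{remark}

\section{On toric del Pezzo surfaces}\label{toric_section}

In this section, $X$ is a del Pezzo surface of degree at least $6$.

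\begin{proof}[Proof of Theorem \ref{mainthm} (2)]
\textbf{Step 1.}
Let $B$, $B'$, $p$, $a$ be as in (c), and put $F:=F_{p,a}$. Then $\ord_FB=a$ and $\ord_FB'=1$. As in \cite[Lemma 3.1]{AZ}, take bases of $H^0(X,rL)$ compatible with both $\ord_B$ and $\ord_{B'}$. They give
\begin{equation}\label{linear}
S(F)\geq aS(B)+S(B').
\end{equation}
So (a)--(c) are necessary for K-semistability, and their strict forms are necessary for K-stability.

Assume that $B$ and $B'$ are preserved by a two-dimensional torus in $\Aut(X)$, or by a $\G_m\subset\Aut(X)$ which fixes one of them pointwise. Take semi-invariant local equations of $B$ and $B'$ as coordinates at $p$. Then $H^0(X,rL)$ has a basis of eigenvectors which are, near $p$, distinct monomials times units. This basis is compatible with all three valuations. Hence equality holds in \eqref{linear}.

\textbf{Step 2.}
Let $F_{p,a}$ and $B$ be as in Proposition \ref{reduction}, with $\beta(F_{p,a})\leq0$. We claim that equality holds in \eqref{linear} for some $B'$.

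If $p$ and $B$ are preserved by a two-dimensional torus, we take for $B'$ the other invariant curve through $p$. This covers $\pr^2$, $\pr^1\times\pr^1$, $\F_1$, and every point lying on two $(-1)$-curves. In degree $7$ it also covers every point outside the middle curve $E_0$ of the chain of three $(-1)$-curves. Three cases remain.
\begin{itemize}
\item The degree is $7$, and $p$ lies on $E_0$ and on no other $(-1)$-curve. Then $B=E_0$. View $E_0$ as the line at infinity of the affine plane, and let $B'$ be another line through $p$. The homotheties centered at an affine point of $B'$ preserve $B'$ and fix $B$ pointwise.
\item The degree is $6$, and $p$ lies on exactly one $(-1)$-curve $E$. There is exactly one $0$-curve through $p$, and it is preserved by the $\G_m$ which fixes $E$ pointwise. One of these two curves is $B$, and we take the other as $B'$.
\item The degree is $6$, and $p$ lies on no $(-1)$-curve. Every basic curve through $p$ is a $0$-curve, and it meets two disjoint $(-1)$-curves. Lemma \ref{estimate} (1) and (4) show that this case does not occur.
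\end{itemize}

\textbf{Step 3.}
Assume that $\delta\leq1$. By Proposition \ref{reduction} and Step 2, $\delta$ is the ratio of the right-hand side to the left-hand side in one of (a)--(c). This proves the criteria for K-semistability and K-stability. The criterion for K-polystability follows from Lemmas \ref{poly} and \ref{curves}.
\end{proof}

\begin{remark}\label{shortcut}
By the proof, it is enough to test (c) in the situations (i) and (ii) of Proposition \ref{reduction}, with $B'$ chosen as in Step 2. We may also omit the situations covered by Lemma \ref{estimate}. In degree $6$, this leaves the points on two $(-1)$-curves, and the points on one $(-1)$-curve at which $a\geq2$. For a torus-invariant curve $B$, the number $S(B)$ is the lattice distance from the barycenter of the polygon of $L$ to the corresponding side \cite[\S7]{BJ}.
\end{remark}

The following example extends \cite[Theorem 1.1]{Fuj} to all smooth irreducible curves on the two surfaces considered there.

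\begin{example}\label{planes}
Let $X=\pr^2$ and $d:=\deg C\geq2$. A line has $S=1-cd/3$. So (c) reads $(a+1)d\geq3a$, where $a\leq d$. This always holds, with equality only for $d=a=2$. Thus the pair is K-stable for $d\geq3$. For $d=2$, it is K-polystable if and only if $\beta(C)>0$, that is, $c<3/4$.

Let $X=\pr^1\times\pr^1$ with rulings $B_1$, $B_2$, and assume that $d_i:=C\cdot B_i$ satisfy $d_1\geq d_2\geq1$. Then $S(B_1)=1-cd_2/2$ and $S(B_2)=1-cd_1/2$. For $B=B_1$, condition (c) reads $ad_2+d_1\geq2a$, where $a\leq d_1$. This always holds, with equality exactly when $d_2=1$ and $a=d_1$. The case $B=B_2$ is symmetric. We conclude:
\begin{itemize}
\item If $d_2\geq2$, then the pair is K-stable.
\item If $d_1>d_2=1$, then $C$ is the graph of a rational function of degree $d_1$, and the pair is K-semistable. It is K-stable if the function has no totally ramified point. The graph is $\G_m$-invariant exactly when there are two such points. So the pair is K-polystable unless there is exactly one.
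\item If $d_1=d_2=1$, then the pair is K-polystable if and only if $c<1/2$.
\end{itemize}
A line in $\pr^2$ and a ruling of $\pr^1\times\pr^1$ have $\beta(C)<0$ by Corollary \ref{sign}.
\end{example}

\section{Proof of Corollary \ref{maincor}}\label{cor_section}

\begin{proof}[Proof of Corollary \ref{maincor}]
\textbf{Step 1.}
If $-(K_X+C)$ is big, then $(X,C)$ is described by Proposition \ref{boundary}. Otherwise, by \cite[Theorem 2.1]{CR}, either $X=\F_1$ and $C\in|2e_\infty|$, or $(X,C)$ is an $m$-point blowup of a curve of bidegree $(2,1)$ with no two centers on a ruling.

By Theorem \ref{mainthm} (1) and Example \ref{planes}, we may assume that $X$ is $\F_1$ or a del Pezzo surface of degree $7$ or $6$. The blowups of $(\pr^2,\text{line})$ and $(\F_n,e)$ have $\beta(C)<0$. For the blowups of $(\F_1,e_\infty)$, the curve $C$ is product-type and $\beta(C)\neq0$. So none of these pairs is K-semistable. In the remaining cases $\beta(C)\neq0$, and its sign is given by Proposition \ref{boundary}. We check (b) and (c) by means of Remark \ref{shortcut}.

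\textbf{Step 2.}
Let $X=\F_1$, let $f$ be a fiber, and put $s:=L\cdot e$ and $d:=L\cdot f$. Then
\[
S(e)=\frac{d(3s+2d)}{3(2s+d)},\qquad S(f)=\frac{s+S(e)}2,\qquad S(e_\infty)=d-S(e).
\]
For the conic with $m=1$, we have $(s,d)=(\gamma,1+\gamma)$. Since $S(e)+S(f)=d+s^2/(2s+d)$, condition (c) fails at $C\cap e$.

For $C\in|2e_\infty|$, we have $(s,d)=(1,2\gamma)$. Condition (b) is equivalent to $4\gamma^2\leq3$, and equality is impossible for rational $\gamma$. The curve $C$ misses $e$, and we have $2S(f)+S(e_\infty)=1+2\gamma$ and $S(f)>\gamma$. So (c) holds. Since $\Aut(X,C)$ contains $\G_m$, we get case (3).

\textbf{Step 3.}
Let $X$ be the blowup of $\pr^1\times\pr^1$ at a point. Let $E_0$ be the exceptional curve, let $E_1$, $E_2$ be the other $(-1)$-curves, and let $f_i\sim E_i+E_0$ be $0$-curves. The polygon of $L$ is a rectangle with sides $w_1:=L\cdot f_2$ and $w_2:=L\cdot f_1$, from which a corner of size $g:=L\cdot E_0$ is removed. Hence, for $i=1,2$,
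\begin{gather*}
S(E_i)=\frac{3w_iw_1w_2-g^3}{3(2w_1w_2-g^2)}>\frac{w_i}2,\qquad S(f_i)=w_i-S(E_i),\\
S(E_0)=S(E_1)+S(E_2)-g.
\end{gather*}

For the diagonal with $m=1$, we have $w_1=w_2=1+\gamma$. For $p\in C\setminus E_0$, the divisor $F_{p,1}$ is product-type, and $S(F_{p,1})=S(f_1)+S(f_2)<1+\gamma$. So $\beta(F_{p,1})\neq0$, and the pair is not K-semistable.

For the conic with $m=2$, we have $w_1=w_2=1+\gamma$ and $g=1$. Condition (b) is equivalent to $3\gamma^3+3\gamma^2-3\gamma\leq1$, and equality is impossible for rational $\gamma$. The curve $C$ misses $E_0$ and is transversal to all basic curves. Moreover,
\[
S(f_1)+S(f_2)<S(E_1)+S(f_2)=S(E_2)+S(f_1)=1+\gamma.
\]
So (c) holds. Here too $\Aut(X,C)$ contains $\G_m$, and we get the stated range.

For bidegree $(2,1)$ with $m=1$, we may take $(w_1,w_2,g)=(2\gamma,1+\gamma,\gamma)$. Then $C$ misses $E_1$. The largest value of $S$ on a basic curve is
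\[
S(E_0)=\frac{6+12\gamma+7\gamma^2}{3(4+3\gamma)}.
\]
So (b) is equivalent to $7\gamma^2+3\gamma\leq6$, and equality is again impossible. If the center is a ramification point, then $C$ passes through $E_0\cap E_2$. As observed in \cite{FLSZZ}, the blowup of this point destabilizes:
\[
S(E_0)+S(E_2)=\frac{4(1+\gamma)^2}{4+3\gamma}>1+\gamma.
\]
Otherwise (c) holds strictly, since
\begin{gather*}
S(E_2)+S(f_1)=2\gamma+\frac{2(1-\gamma^2)}{4+3\gamma}<1+\gamma,\\
aS(f_2)+S(f_1)<\frac{a(1+\gamma)}2+\gamma\leq1+a\gamma\qquad(a=1,2).
\end{gather*}

\textbf{Step 4.}
Let $X$ have degree $6$. The polygon of $L$ has a symmetry of order $3$ for the conic, and it is centrally symmetric in the other two cases. This gives the following values of $S(E)$ for the $(-1)$-curves $E$.
\[
\begin{array}{l|cc}
&E\cdot C=1&E\cdot C=0\\\hline
\text{conic},\ m=3&(2+\gamma)/3&(1+2\gamma)/3\\
\text{diagonal},\ m=2&1&(1+\gamma)/2\\
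\text{bidegree }(2,1),\ m=2&(1+\gamma)/2&\gamma
\end{array}
\]
The two curves with $S(E)=1$ are disjoint, and they are fixed pointwise by a $\G_m\subset\Aut(X,C)$. Every $0$-curve is linearly equivalent to a sum of two adjacent $(-1)$-curves, and so it has $S<1$.

In all three cases, $C$ is transversal to the basic curves at each of its points on a $(-1)$-curve. So only the points of $C$ lying on two $(-1)$-curves have to be tested. In the first two cases there are none. Hence these pairs are K-polystable exactly when $\beta(C)>0$.

In the third case, such points correspond to the centers which are ramification points, and each of them gives equality in (c). So the pair is K-semistable, and it is K-stable exactly when neither center is a ramification point. Finally, $\Aut(X,C)$ contains $\G_m$ exactly when both centers are ramification points. Theorem \ref{mainthm} (2) now completes the proof.
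\end{proof}

\begin{thebibliography}{99}

\bibitem{AZ} H.~Abban and Z.~Zhuang, \emph{K-stability of Fano varieties via admissible flags}, Forum Math. Pi \textbf{10} (2022), e15.

\bibitem{ACC} C.~Araujo et al., \emph{The Calabi problem for Fano threefolds}, London Math. Soc. Lecture Note Ser. \textbf{485}, Cambridge Univ. Press, 2023.

\bibitem{BJ} H.~Blum and M.~Jonsson, \emph{Thresholds, valuations, and K-stability}, Adv. Math. \textbf{365} (2020), 107062.

\bibitem{BLZ} H.~Blum, Y.~Liu and C.~Zhou, \emph{Optimal destabilization of K-unstable Fano varieties via stability thresholds}, Geom. Topol. \textbf{26} (2022).

\bibitem{BX} H.~Blum and C.~Xu, \emph{Uniqueness of K-polystable degenerations of Fano varieties}, Ann. of Math. \textbf{190} (2019).

\bibitem{CR} I.~Cheltsov and Y.~Rubinstein, \emph{Asymptotically log Fano varieties}, Adv. Math. \textbf{285} (2015).

\bibitem{CRZ} I.~Cheltsov, Y.~Rubinstein and K.~Zhang, \emph{Basis log canonical thresholds, local intersection estimates, and asymptotically log del Pezzo surfaces}, Selecta Math. \textbf{25} (2019).

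\bibitem{CFKLRS} C.~Ciliberto, M.~Farnik, A.~K\"uronya, V.~Lozovanu, J.~Ro\'e and C.~Shramov, \emph{Newton--Okounkov bodies sprouting on the valuative tree}, Rend. Circ. Mat. Palermo \textbf{66} (2017).

\bibitem{Fujbig} K.~Fujita, \emph{On log K-stability for asymptotically log Fano varieties}, arXiv:1509.02808.

\bibitem{Fujval} K.~Fujita, \emph{A valuative criterion for uniform K-stability of $\Q$-Fano varieties}, J. Reine Angew. Math. \textbf{751} (2019).

\bibitem{Fuj} K.~Fujita, \emph{On K-polystability for log del Pezzo pairs of Maeda type}, arXiv:1907.04997.

\bibitem{Fujunif} K.~Fujita, \emph{On the uniform K-stability for some asymptotically log del Pezzo surfaces}, arXiv:1907.04998.

\bibitem{FLSZZ} K.~Fujita, Y.~Liu, H.~S\"u\ss, K.~Zhang and Z.~Zhuang, \emph{On the Cheltsov--Rubinstein conjecture}, arXiv:1907.02727.

\bibitem{JP} D.~Jeong and J.~Park, \emph{Conical K\"ahler--Einstein metrics on K-unstable del Pezzo surfaces}, arXiv:2509.08627.

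\bibitem{Jin} C.~Jin, \emph{The Cheltsov--Rubinstein problem for strongly asymptotically log del Pezzo surfaces}, arXiv:2306.07278.

\bibitem{KK} K.~Kaveh and A.~Khovanskii, \emph{Newton--Okounkov bodies, semigroups of integral points, graded algebras and intersection theory}, Ann. of Math. \textbf{176} (2012).

\bibitem{KM} J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge Univ. Press, 1998.

\bibitem{KLM} A.~K\"uronya, V.~Lozovanu and C.~Maclean, \emph{Convex bodies appearing as Okounkov bodies of divisors}, Adv. Math. \textbf{229} (2012).

\bibitem{LM} R.~Lazarsfeld and M.~Musta\c{t}\u{a}, \emph{Convex bodies associated to linear series}, Ann. Sci. \'Ec. Norm. Sup\'er. \textbf{42} (2009).

\bibitem{Li} C.~Li, \emph{K-semistability is equivariant volume minimization}, Duke Math. J. \textbf{166} (2017).

\bibitem{LS} C.~Li and S.~Sun, \emph{Conical K\"ahler--Einstein metrics revisited}, Comm. Math. Phys. \textbf{331} (2014).

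\bibitem{LWX} C.~Li, X.~Wang and C.~Xu, \emph{Algebraicity of the metric tangent cones and equivariant K-stability}, J. Amer. Math. Soc. \textbf{34} (2021).

\bibitem{Liu} Y.~Liu, \emph{K-stability of Fano threefolds of rank $2$ and degree $14$ as double covers}, Math. Z. \textbf{303} (2023).

\bibitem{LXZ} Y.~Liu, C.~Xu and Z.~Zhuang, \emph{Finite generation for valuations computing stability thresholds and applications to K-stability}, Ann. of Math. \textbf{196} (2022).

\bibitem{Log} K.~Loginov, \emph{K-polystability of $3$-dimensional log Fano pairs of Maeda type}, arXiv:2112.12276.

\bibitem{LZ} K.~Loginov and C.~Zhou, \emph{Boundedness of log Fano pairs with certain K-stability}, arXiv:2302.06558.

\bibitem{Mae} H.~Maeda, \emph{Classification of logarithmic Fano threefolds}, Compositio Math. \textbf{57} (1986).

\bibitem{MPZ} J.~Martinez-Garcia, T.~S.~Papazachariou and J.~Zhao, \emph{K-moduli of log del Pezzo pairs and variations of GIT}, arXiv:2406.20008.

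\bibitem{Pen} J.~Peng, \emph{$\G_m$-equivariant degenerations of del Pezzo surfaces}, arXiv:2503.06612.

\bibitem{Pro} Yu.~Prokhorov, \emph{Lectures on complements on log surfaces}, MSJ Memoirs \textbf{10}, 2001.

\bibitem{Tia} G.~Tian, \emph{On Calabi's conjecture for complex surfaces with positive first Chern class}, Invent. Math. \textbf{101} (1990).

\bibitem{Xu} C.~Xu, \emph{K-stability of Fano varieties: an algebro-geometric approach}, EMS Surv. Math. Sci. \textbf{8} (2021).

\bibitem{Xubook} C.~Xu, \emph{K-stability of Fano varieties}, New Math. Monogr. \textbf{50}, Cambridge Univ. Press, 2025.

\end{thebibliography}

\end{document}
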